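# Very stability under isomonodromic deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When its rank is small compared with the genus, an irreducible local system on a surface defines a stable bundle for a general complex structure. Whether this bundle is also very stable was known only in rank two.

We prove that it is very stable in rank $r$, with any number of punctures, if the monodromy is Zariski dense and the genus is at least $42r^6$. In every even rank $r\geq 4$, irreducibility alone does not suffice, whatever the genus.

**Contents.** Introduction. I. Simple loops in large genus (§§1, 2). II. Wobbly local systems (§§3, 4). III. Very stability and its limits (§§5, 6).

## Introduction

**0.1.** A vector bundle on a compact Riemann surface of genus $g\geq 2$ is *very stable* if it carries no non-zero nilpotent Higgs field. Such bundles are stable, and they form a dense open subset of the moduli space (Laumon [14]). There is a similar notion for parabolic bundles, recalled in 3.1.

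Let $\Sigma$ be an oriented surface of genus $g$ with $n\geq0$ punctures, and let $\rho$ be a representation of $\pi=\pi_1(\Sigma)$ of rank $r$. For each point $\tau$ of the Teichmüller space $\mathcal T$ of $\Sigma$, the representation $\rho$ defines a parabolic bundle $E(\rho,\tau)$. These bundles underlie the universal isomonodromic deformation. Since $\rho$ is fixed, there is no a priori reason for any of them to have the properties of a general bundle.

**0.2.** Suppose that $\rho$ is irreducible. Landesman and Litt [12] proved that $E(\rho,\tau)$ is semistable for general $\tau$ if $r<2\sqrt{g+1}$, and they gave examples of large rank in which it is never semistable. Ramirez-Cote [15] obtained stability under a bound of the same order. In rank two, Biswas, Heu and Hurtubise [1] proved that the underlying vector bundle is very stable for general $\tau$.

Whether there are analogous results for very stability in higher rank is posed as an open problem in [15, §1.3], where it is noted that nothing is known from rank three on.

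**0.3.** Our answer has two parts.

**Theorem.** *Let $r\geq2$ and $n\geq 0$.*

1. *Assume that $g\geq42r^6$ and that the Zariski closure of $\rho(\pi)$ contains $SL_r(\mathbb C)$. Then $E(\rho,\tau)$ is very stable for all $\tau$ outside a proper closed analytic subset of $\mathcal T$.*
2. *For every even $r\geq4$ and every $g\geq2$, there is an irreducible unitary $\rho$ of rank $r$ such that $E(\rho,\tau)$ is very stable for no $\tau$.*

Thus the statement for all irreducible local systems of small rank is false, and it becomes true for Zariski dense monodromy. The second assertion is an elementary count. Almost all of the paper is devoted to the first.

**0.4.** The method of [12] is a first-order computation, which exploits the many Higgs fields produced by a destabilizing subbundle. A bundle which is not very stable may have only one nilpotent Higgs field up to scale, and we argue globally instead.

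Consider the representations whose bundle is very stable for no $\tau$. By pinching a simple loop $\gamma$ with regular semisimple monodromy, we show that this property survives *bending* along $\gamma$ by any element of the Zariski closure of $\langle\rho(\gamma)\rangle$ (*proposition* 4.1.1). We also show that, in large genus, the values of a Zariski dense representation on *simple* loops are already Zariski dense (*theorem* 2.1.1). Applied to $\rho$ together with two cocycles, this implies that a single counterexample would produce an open set of counterexamples, which is impossible (*proposition* 3.3.1).

**0.5.** Several ingredients have well-known ancestors. Dehn twists are replaced by twist flows [7] in the work of Goldman and Xia [8] on ergodicity. Expansions in complex powers of a pinching parameter go back to Jimbo [10], and the chains of rational curves in §4 are those of Gieseker [6]. Dunfield and Thurston [4] rearrange the handles of a surface of large genus in order to study homomorphisms to finite groups. The one deep result that we use is the theorem of Landesman and Litt on finite mapping class group orbits [13], stated in 2.2.

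# I. Simple loops in large genus.

In this part, "dense" and "closed" refer to the Zariski topology. We put $G=SL_r(\mathbb C)$ and $\mathfrak g=\operatorname{Lie}G$. We fix $m\in\{0,1,2\}$ and set
$$\Gamma=\mathfrak g^m\rtimes G,\qquad d=\dim\Gamma\leq3r^2-3,\qquad \ell=2r^4 .$$
A homomorphism to $\Gamma$ is a homomorphism to $G$ together with $m$ cocycles with values in $\mathfrak g$.

Every proper ideal of $\operatorname{Lie}\Gamma$ lies in $\mathfrak g^m$. Indeed, any other ideal maps onto $\mathfrak g$, and hence contains $[\mathfrak g,\mathfrak g^m]=\mathfrak g^m$.

## 1. Spreading a dense subgroup over the handles.

### 1.1. Systems of handles.

Let $S$ be a compact oriented surface of genus $h$ with one boundary component, on which we place the base point. A *system of handles* is a basis $(a_1,b_1,\dots,a_h,b_h)$ of $\pi_1(S)$ such that $\prod[a_i,b_i]$ is the boundary loop, where $[a,b]=aba^{-1}b^{-1}$.

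The mapping class group of $S$ acts transitively on these systems (Dehn–Nielsen–Zieschang, cf. [16]). So each system comes from a decomposition of $S$ as a boundary connected sum of one-holed tori. Any run of consecutive handles spans a surface of the same kind as $S$.

The following invertible substitutions, applied to one handle or to two adjacent handles, transform systems into systems:

- (T) $(a,b)\mapsto(ab,b)$ or $(a,ba)$;
- (E) $(a,b,a',b')\mapsto(a',\,b',\,e^{-1}ae,\,e^{-1}be)$, where $e=[a',b']$;
- (M) $(a,b,a',b')\mapsto(ac,\,c^{-1}bc,\,c^{-1}a'c,\,b'c)$, where $c=b^{-1}a'$.

For (M), note that each of the three factors of $[a,b][a',b']=(aba^{-1})\,c\,(b'a'^{-1}b'^{-1})$ is preserved.

**1.1.1. Remark.** Cutting $S$ along the curves $a_i$ gives a disc with $2h$ holes. Its standard generators are the $a_i$ and the $b_ia_i^{-1}b_i^{-1}$. Hence every non-empty product $a_{i_1}\cdots a_{i_j}$ with $i_1<\dots<i_j$ is represented by a simple loop. This loop is non-separating, since its homology class is not zero.

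### 1.2. A height function on subgroups.

Let $\Lambda\subset\Gamma$ be a finitely generated subgroup, with image $\bar\Lambda$ in $G$. Let $\mathcal A(\Lambda)\subset\operatorname{End}\mathfrak g$ be the algebra spanned by $\operatorname{Ad}\bar\Lambda$. The $m$ projections $\Gamma\to\mathfrak g$ are cocycles. We denote by $\delta(\Lambda)$ the dimension of the span of their classes in $H^1(\Lambda,\mathfrak g)$. Put $J=r(\sqrt{8r}+1)^{2r^2}$.

**1.2.1. Lemma.** *Assume that $\mathcal A(\Lambda)=\operatorname{End}\mathfr g$.*

1. *Either $\bar\Lambda$ is dense in $G$, or $|\bar\Lambda|\leq J$.*
2. *In the first case, $\Lambda$ is dense in $\Gamma$ if and only if $\delta(\Lambda)=m$.*

*Proof.* (1) The Lie algebra of the closure of $\bar\Lambda$ is an invariant subspace of $\mathfrak g$, so $\bar\Lambda$ is dense or finite. If it is finite, it has an abelian normal subgroup of index at most $J/r$, by the Jordan–Schur theorem [2, 36.13]. The traceless part of the algebra spanned by this subgroup is invariant and commutative, hence zero. So the subgroup consists of scalars and has order at most $r$.

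(2) If a non-zero combination of the $m$ cocycles agrees on $\Lambda$ with a coboundary, this equality defines a proper closed subgroup containing $\Lambda$.

Conversely, the closure of $\Lambda$ meets $\mathfrak g^m$ in a subspace $\mathfrak g\otimes M$, with $M\subset\mathbb C^m$. If $\Lambda$ is not dense, then $M\neq\mathbb C^m$. A non-zero linear form vanishing on $M$ gives a combination of the cocycles which factors through an algebraic cocycle of $G$. This is a coboundary, because $G$ is reductive. ∎

In particular, density in $G$ is an open condition on a finite family of generators.

With $N=(\dim\mathfrak g)^2$, we define
$$\operatorname{ht}\Lambda=\begin{cases}\dim\mathcal A(\Lambda)&\text{if }\mathcal A(\Lambda)\neq\operatorname{End}\mathfrak g,\\ N+\lfloor\log_2|\bar\Lambda|\rfloor&\text{if }\mathcal A(\Lambda)=\operatorname{End}\mathfrak g\text{ and }\bar\Lambda\text{ is finite},\\ N+\lfloor\log_2J\rfloor+1+\delta(\Lambda)&\text{if }\bar\Lambda\text{ is dense in }G.\end{cases}$$

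**1.2.2. Lemma.** *The height is non-decreasing in $\Lambda$, is at most $\ell$, and is a constructible function of a finite family of generators. Density in $\Gamma$ is a constructible condition. If $\Lambda$ is not dense, then*
$$H(\Lambda)=\{x\in\Gamma:\ \operatorname{ht}\langle\Lambda,x\rangle=\operatorname{ht}\Lambda\}$$
*is a proper closed subgroup containing $\Lambda$.*

*Proof.* Monotonicity and constructibility follow from the definition and 1.2.1. For $r=2$ the height is at most $31$. For $r\geq3$, the bound follows from $2r^2\log_2(\sqrt{8r}+1)\leq r^4$ and $\log_2r+3\leq2r^2-1$.

In the first case, $H(\Lambda)$ is the inverse image of the group of units of $\mathcal A(\Lambda)$. It is proper by Burnside's theorem. In the second case, $H(\Lambda)$ is the inverse image of $\bar\Lambda$.

In the third case, each combination of the cocycles which is trivial in $H^1(\Lambda,\mathfrak g)$ is, on $\Lambda$, the coboundary of a unique vector. The group $H(\Lambda)$ is defined by the same equalities, and at least one of them is non-trivial. ∎

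### 1.3. Counting bad handles.

Let $\rho:\pi_1(S)\to\Gamma$ have dense image. Its values on all systems of handles form a subset $O\subset\Gamma^{2h}$, with closure $\bar O$. For a constructible set $X\subset\bar O$, let $\mathbb P(X)$ be the proportion of the irreducible components of $\bar O$ in which $X$ is dense.

This is a finitely additive probability, invariant under (T), (E) and (M). A set of positive probability meets $O$. The $2h$ coordinates generate a dense subgroup with probability one.

Fix $0\leq k<h$ and a constructible condition $D$ on the first $k$ handles. Suppose that whenever $D$ holds, a subgroup $H\subset\Gamma$ is given. We require that $H$ depend only on the first $k$ handles, and that membership in $H$ be a constructible condition. Call a handle of index greater than $k$ *good* if both its coordinates lie in $H$, and *bad* otherwise.

**1.3.1. Lemma.** *Assume that the event "$D$ holds and no handle is bad" has probability zero. Then*
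$$\mathbb P(D)\leq3\,\mathbb P(D\text{ holds and handle }k+1\text{ is bad}).$$

*Proof.* For $I\subset\{k+1,\dots,h\}$, let $p_I$ be the probability that $D$ holds and that $I$ is the set of bad handles. The substitution (E) maps pairs of type (bad, good) bijectively to pairs of type (good, bad), because $e\in H$. Hence $p_I$ depends only on $i=|I|$, and we write it $p_i$.

Consider a pair $(a,b,a',b')$ of type (bad, good). If $b\notin H$, then (M) turns it into a pair of type (bad, bad): neither $c^{-1}bc=a'^{-1}ba'$ nor $b'c$ lies in $H$. If $b\in H$, then $a\notin H$, and we first replace $b$ by $ba$. We have cut the event into two pieces, each of which is sent injectively into the event (bad, bad). Therefore $p_i\leq2p_{i+1}$ for $1\leq i<h-k$.

Put $q=h-k-1$. Since $p_0=0$,
$$\mathbb P(D,\ k+1\text{ good})=\sum_{i=1}^{q}\binom qi p_i\leq2\sum_{i=0}^{q}\binom qi p_{i+1}=2\,\mathbb P(D,\ k+1\text{ bad}).\qquad∎$$

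**1.3.2. Proposition.** *Assume that $h\geq14\ell$.*

1. *There is a system in which the first $7\ell$ handles have dense image, and so do the remaining ones.*
2. *For every proper closed subgroup $H\subset\Gamma$, there is a system in which $\rho(a_1)\notin H$ and the handles $2,\dots,h$ have dense image.*

*Proof.* At a point of $\bar O$, let $\Lambda_k$ be the group generated by the first $k$ handles. Let $D_k$ be the event that $\Lambda_k$ is not dense. Lemma 1.3.1 applies to $D_k$ and $H(\Lambda_k)$, and gives
$$\mathbb P(D_k)\leq3\,\mathbb P(\operatorname{ht}\Lambda_{k+1}>\operatorname{ht}\Lambda_k).$$
The height increases at most $\ell$ times, and the events $D_k$ decrease. Summing over $0\leq k<j$, we obtain
$$\mathbb P(D_j)\leq3\ell/j.\tag{1.1}$$
The same bound holds for any $j$ consecutive handles, since (E) brings them to the front unchanged.

In (1), each of the two requirements fails with probability at most $3/7$, so both hold at some point of $O$.

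For (2), lemma 1.3.1 with $k=0$ shows that the first handle is bad for $H$ with probability at least $1/3$. By (1.1), the other handles fail to have dense image with probability less than $1/3$. So both properties hold for some system. If $\rho(a_1)\in H$, we replace $a_1$ by $a_1b_1$. ∎

## 2. Density of simple loops.

### 2.1. Statement.

**2.1.1. Theorem.** *Assume that $g\geq42r^6$, and let $\rho:\pi\to\Gamma$ have dense image. Consider the non-separating simple loops $\gamma$ such that $\pi_1(\Sigma\setminus\gamma)$ has dense image. Their values $\rho(\gamma)$ form a dense subset of $\Gamma$.*

**2.1.2. Remark.** Simple loops can behave very differently when the rank is large. Koberda and Santharoubane [11] found representations with infinite image in which all of them have finite order.

### 2.2. Infinitely many values.

We use the following result.

**2.2.1. Theorem** (Landesman–Litt [13, theorem 1.2.1]). *Let $\sigma$ be a complex representation of rank $r$ of the fundamental group of a surface of genus $h$, possibly punctured. If $r<\sqrt{h+1}$ and the conjugacy class of $\sigma$ has a finite orbit under the mapping class group, then $\sigma$ has finite image.*

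**2.2.2. Corollary.** *In the situation of 1.3, assume that $h\geq r^2$. Let $X(S)\subset\Gamma$ be the set of values $\rho(a_1)$, for all systems of handles. Then the image of $X(S)$ in $G$ is infinite.*

*Proof.* By (T) and (E), every $a_i$ and every $a_ib_i$ of every system is the first member of another system. If the image of $X(S)$ were finite, the homomorphism $\pi_1(S)\to G$ would therefore have a finite orbit under the mapping class group. By 2.2.1 it would have finite image, contrary to density. ∎

### 2.3. Proof of 2.1.1.

Remove a disc from $\Sigma$. What remains is a boundary connected sum of $g$ handles and a punctured disc.

*We first arrange that the handles alone have dense image.* Suppose that the image $\Lambda_k$ of the first $k<g$ handles is not dense. Let $S'$ be the sum of the remaining handles and the punctured disc. Its fundamental group is generated by non-separating simple loops, and one of these has its value outside $H(\Lambda_k)$. By the change of coordinates principle [5, §1.3], we can decompose $S'$ so that this loop, or its inverse, is $a_{k+1}$. Then the height increases, so the process stops after at most $\ell$ steps.

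We now remove pieces successively from the left of the sum of the $g$ handles, always leaving a surface with dense image. To a piece consisting of a single handle $(a,b)$ we attach the set $X=\{1,\rho(a)\}$. To a larger piece $S$ we attach the set $X=X(S)$.

Let $X_1,\dots,X_j$ be the sets obtained so far. Systems of handles in different pieces can be chosen independently. So by 1.1.1, every element of $X_1\cdots X_j$ other than $1$ is the value of a loop of the required kind. It is enough to make this product dense.

Suppose that its closure contains an irreducible closed set $Y\neq\Gamma$; we start with $Y=\{1\}$. We show how to increase $\dim Y$. The closed subgroup
$$R=\{x\in\Gamma: Yx=Y\}$$
is proper. Put $U_0=\operatorname{Lie}R$.

As long as $U_t$ is not an ideal, its stabilizer in $\Gamma$ is a proper closed subgroup. By 1.3.2 (2), we can remove one handle whose first value $x_{t+1}$ does not stabilize $U_t$. Put
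$$U_{t+1}=U_t\cap\operatorname{Ad}(x_{t+1})^{-1}U_t .$$
The dimension drops, so after at most $d-1$ steps we reach a proper ideal $U_t\subset\mathfrak g^m$. By construction, $U_t$ consists of the vectors $v$ such that $\operatorname{Ad}(x)v\in\operatorname{Lie}R$ for every ordered subproduct $x$ of $x_1\cdots x_t$.

Next, by 1.3.2 (1), remove a piece $S$ of genus $7\ell$ with dense image. By 2.2.2, the closure of $X(S)$ has an irreducible component $V$ with infinite image in $G$. Let $L$ be the closed subgroup generated by $VV^{-1}$. Its Lie algebra is not contained in $\mathfrak g^m$. Hence some subproduct $x$ satisfies $xLx^{-1}\not\subset R$.

The set $Y'=\overline{YxV}$ is irreducible and lies in the closure of the enlarged product. If $\dim Y'=\dim Y$, then $Yxv=Yxv'$ for all $v,v'\in V$, whence $xLx^{-1}\subset R$. So $\dim Y'>\dim Y$.

At most $d$ such rounds are needed. Each use of 1.3.2 requires a remaining genus of at least $14\ell$. This is guaranteed, since
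$$d(d-1)+7\ell(d+1)\leq9r^4+14r^4(3r^2-2)\leq42r^6\leq g.\qquad∎$$

# II. Wobbly local systems.

## 3. Nilpotent Higgs fields in families.

### 3.1. Definitions.

A point $\tau\in\mathcal T$ gives a compact curve $C$, with canonical bundle $K$ and a reduced divisor $D$ of punctures. Let $E=E(\rho,\tau)$ be Deligne's extension to $C$ of the flat bundle defined by $\rho$ [3]. Its connection is logarithmic, and the eigenvalues of the residues have real parts in $[0,1[$. At each puncture, the *flag* consists of the sums of the generalized eigenspaces of real part $\geq\alpha$, for varying $\alpha$.

A *Higgs field* is a section of $\mathcal End(E)\otimes K(D)$ whose residues send each step of the flag into the next smaller one. We say that $E$ is *very stable* if it has no non-zero nilpotent Higgs field, and *wobbly* otherwise. We do not require a wobbly bundle to be stable. Every section of $\mathcal End(E)\otimes K$ is a Higgs field, so if $E$ is very stable, then so is its underlying vector bundle.

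Let $\mathcal P$ be the sheaf of traceless endomorphisms preserving the flags. The traceless Higgs fields form the space $H^0(\mathcal P^\vee\otimes K)$, which is dual to $H^1(\mathcal P)$.

The sheaf $\mathcal P$ is Deligne's extension for $\operatorname{Ad}\rho$. Hence very stability is unchanged when $\rho$ is multiplied by a character. As $H_1(\Sigma,\mathbb Z)$ is torsion-free, $\det\rho$ has an $r$-th root. *We may and shall assume that $\rho$ takes its values in $G$.*

### 3.2. The wobbly locus.

The definition of wobbliness makes sense for any bundle with flags at smooth points of a nodal curve, with $K$ the dualizing sheaf.

**3.2.1. Lemma.** *In a holomorphic family of bundles with flags, on a proper flat family of nodal curves, the wobbly members form a closed analytic subset of the base.*

*Proof.* Work locally on the base, and twist by a large relatively ample divisor in the smooth locus. By Grauert's theorem, the spaces of Higgs fields then become subspaces of the fibres of a vector bundle, defined by holomorphic linear equations. The equation $\varphi^r=0$ is holomorphic and homogeneous. So the non-zero nilpotent fields, up to scale, form a closed analytic subset of a projective bundle. Its image is analytic by Remmert's theorem. ∎

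Fix a conjugacy class in $G$ for each puncture. Let $\mathcal R\subset\operatorname{Hom}(\pi,G)$ be the locally closed subvariety of representations with these local monodromies, and put
$$\mathcal W=\{\rho\in\mathcal R:\ E(\rho,\tau)\text{ is wobbly for every }\tau\in\mathcal T\}.$$
Locally on $\mathcal R$, each local monodromy is holomorphically conjugate to a constant. So the parabolic bundles $E(\rho,\tau)$ vary holomorphically.

By 3.2.1, *$\mathcal W$ is closed in $\mathcal R$ for the classical topology*. It is also invariant under conjugation. If $\rho\notin\mathcal W$, then $E(\rho,\tau)$ is very stable outside a proper closed analytic subset of $\mathcal T$.

### 3.3. There is no open set of wobbly local systems.

**3.3.1. Proposition.** *If $g>r^2$, then $\mathcal W$ has empty interior in $\mathcal R$, for the classical topology.*

*Proof.* Suppose that $\rho$ is an interior point, and fix $\tau$. Let $\nabla$ be the connection of $E=E(\rho,\tau)$. Let $B$ be a small ball carrying a versal deformation $(E_b)$ of this bundle with flags, with fixed determinant. Trivialize the graded pieces of the flags over $B$.

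On $E_b$, consider the logarithmic connections with the following properties:

- they induce the same connection as $\nabla$ on the determinant;
- their residues preserve the flags, and act on the graded pieces by the same matrices as those of $\nabla$.

At a given puncture these matrices have disjoint spectra, so the residue is conjugate to that of $\nabla$. The monodromy $\rho'$ of such a connection therefore lies in $\mathcal R$, and $E_b=E(\rho',\tau)$.

These connections are the global sections of a torsor under $\mathcal P_b^\vee\otimes K$. Let $\chi$ be the Euler characteristic of this sheaf, and represent its cohomology by a two-term complex of free $\mathcal O_B$-modules. The pairs formed by $b$ and a connection are then the solutions of $e$ inhomogeneous linear equations in $e+\chi$ unknowns over $B$, for some $e$. So each component of the space of pairs has dimension at least $\dim B+\chi$.

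Take a connected open subset $M$ of the smooth locus of the reduced space, so close to $(0,\nabla)$ that all its bundles are wobbly. We shall replace $M$ several times by a non-empty open subset. We may assume that $k=h^0(\mathcal P_b)$ and the rank of $M\to B$ are constant. The fibres of $M\to B$ have dimension at most $\chi+k$, so this rank is at least $\dim B-k$. Hence the image $I\subset H^1(\mathcal P_b)$ of the Kodaira–Spencer map of $M$ satisfies
$$\dim I^\perp\leq k.\tag{3.1}$$

We use the following observation, which underlies [14].

$(*)$ *Suppose that a filtration by subbundles varies holomorphically over $M$. After shrinking $M$, every Higgs field sending each step into the preceding one belongs to $I^\perp$.*

Indeed, we may assume that the position of the filtration relative to the flags is constant. The classes in $I$ are then represented by Čech cocycles in $\mathcal P_b$ which preserve the filtration. Their trace against such a Higgs field vanishes identically.

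*Suppose that $k=0$.* The proper map in the proof of 3.2.1 is surjective onto $M$. After shrinking $M$, we can thus choose a non-zero nilpotent field $\varphi$ holomorphically, and assume that the kernels of its powers form a holomorphic filtration by subbundles. By $(*)$, $\varphi\in I^\perp$. This contradicts (3.1).

*Suppose that $k>0$.* The algebra of flag-preserving endomorphisms of $E_b$ has dimension $k+1$. Let $\mathfrak n$ be its radical. Characteristic polynomials are constant on $C$, so evaluation at a point has nilpotent kernel. Hence $\dim\mathfrak n\geq k+1-r^2$. After shrinking $M$, the radical and the common kernels of its powers vary holomorphically.

If $\mathfrak n\neq0$, then $(*)$ shows that $I^\perp$ contains the span of $\mathfrak n\cdot H^0(K)$. This product has no zero divisors. By Hopf's inequality for complex bilinear maps,
$$\dim I^\perp\geq\dim\mathfrak n+g-1\geq k+g-r^2>k.$$

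If $\mathfrak n=0$, then $k<r^2$ and there is a non-trivial idempotent. It extends locally over $M$ and gives a decomposition $E_b=E_1\oplus E_2$. Apply $(*)$ to each of the two subbundles. By Riemann–Roch,
$$\dim I^\perp\geq h^0(E_1^\vee\otimes E_2\otimes K)+h^0(E_2^\vee\otimes E_1\otimes K)\geq2(g-1)>k.$$
In both cases (3.1) is contradicted. ∎

## 4. Bending.

### 4.1. Statement.

Let $\gamma$ be a non-separating simple loop, and let $u\in G$ commute with $\rho(\gamma)$. Cut the local system along $\gamma$ and glue it back by means of $u$. The result is the *bent* representation $\rho^u\in\mathcal R$. In the presentation of $\pi$ as an HNN extension, $\rho^u$ agrees with $\rho$ on $\pi_1(\Sigma\setminus\gamma)$, and the value of the stable letter is multiplied by $u$.

Powers of the Dehn twist along $\gamma$ correspond to $u\in\langle\rho(\gamma)\rangle$, and these clearly preserve $\mathcal W$. Since $\mathcal W$ is not known to be algebraic, passing to the Zariski closure requires an argument.

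**4.1.1. Proposition.** *Let $\rho\in\mathcal W$, and assume that $\rho(\gamma)$ has distinct eigenvalues. Then $\rho^u\in\mathcal W$ for every $u$ in the Zariski closure of $\langle\rho(\gamma)\rangle$.*

The proof occupies the rest of this section. We fix such a $u$, and a point $\tau\in\mathcal T$.

### 4.2. Choice of exponents.

Write the eigenvalues of $\rho(\gamma)$ as $e^{2\pi i\lambda_j}$, and let $u_j$ be the corresponding eigenvalues of $u$. The $\lambda_j$ are distinct modulo $\mathbb Z$. So we can choose $s_0$ in the upper half-plane such that the real numbers $\operatorname{Im}(s_0\lambda_j)/\operatorname{Im}s_0$ are distinct modulo $\mathbb Z$. After shifting the $\lambda_j$ by integers and reordering them, these numbers increase with $j$ and lie in $[0,1[$.

Put
$$\nu_j=\lambda_{j+1}-\lambda_j,\quad c_j=u_{j+1}/u_j\quad(j<r),\qquad\nu_r=1+\lambda_1-\lambda_r,\quad c_r=u_1/u_r .$$
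Then
$$\operatorname{Im}(s_0\nu_j)>0\qquad(1\leq j\leq r).\tag{4.1}$$

For $\alpha\in\mathbb Z^r$, the monomial $c^\alpha$ is the value at $u$ of a character of the diagonal torus. The value of this character at $\rho(\gamma)$ is $e^{2\pi i\,\alpha\cdot\nu}$. The hypothesis on $u$ therefore gives
$$\alpha\cdot\nu=0\ \Longrightarrow\ c^\alpha=1.\tag{4.2}$$

### 4.3. Pinching the loop.

On the curve $\tau$, choose a closed annulus around $\gamma$ which avoids the punctures. Identify its interior with $\{|t_1|<|z|<1\}$, and put $w=t_1/z$. Cutting along its core and filling in two discs gives a curve $C'$ with two points $p,q$, having local coordinates $z,w$.

For $0<|t|<1$, let $C_t$ be the curve obtained by the plumbing $zw=t$. Writing $t=e^{2\pi is}$ gives a holomorphic map $s\mapsto\tau(s)$ from the upper half-plane to $\mathcal T$. Its image contains $\tau$.

The restriction of $\rho$ defines a bundle $E'$ on $C'\setminus\{p,q\}$, with flags at the punctures of $\Sigma$. Let $(v_j)$ and $(v'_j)$ be matching multivalued flat eigenbases near $p$ and $q$. Then $e_j=z^{-\lambda_j}v_j$ and $e'_j=w^{\lambda_j}v'_j$ are single-valued frames.

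The local system $\rho^u$ on $\tau(s)$ is obtained by identifying $v'_j$ with $u_jv_j$, where $\log z+\log w=2\pi is$. Thus $E(\rho^u,\tau(s))$ is obtained from $E'$ by the gluing
$$e'_j=u_j\,e^{2\pi is\lambda_j}\,e_j.\tag{4.3}$$
Multiplying these $r$ constants by a common factor tensors the bundle with a line bundle, which does not affect wobbliness.

### 4.4. A family over a polydisc.

Join $p$ to $q$ by a chain of $r-1$ projective lines, with coordinates $z_2,\dots,z_r$. Put $z_1=z$ and $z_{r+1}=1/w$. For $x$ in a small polydisc $\Delta\subset\mathbb C^r$, smooth the $r$ nodes by the equations
$$z_j\cdot z_{j+1}^{-1}=x_j\qquad(1\leq j\leq r).$$
This gives a proper flat family of nodal curves $\mathcal C_x$. We call *neck* the part coming from the chain and from the two discs. On the neck, each $z_j$ is a holomorphic map to $\mathbb P^1$.

Let $L_j$ be the line bundle on the neck which has a generator $f_j$ on $\{z_j\neq0\}$ and a generator $f'_j$ on $\{z_j\neq\infty\}$, related by $f_j=z_jf'_j$. Glue $\bigoplus_{j=1}^r L_j$ to $E'$ at the two ends of the neck, by $f_j=ze_j$ and $f'_j=e'_j$. We obtain a holomorphic family of bundles with flags $\mathcal E_x$ over the whole of $\Delta$.

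If no $x_j$ vanishes, then $\mathcal C_x=C_t$ with $t=x_1\cdots x_r$, and $z=x_1\cdots x_{j-1}z_j$. The gluing then reads $e'_j=x_1\cdots x_{j-1}e_j$. Compare this with (4.3): up to a line bundle, $E(\rho^u,\tau(s))$ is the bundle $\mathcal E_x$ with
$$x_j=c_j\,e^{2\pi is\nu_j}.\tag{4.4}$$
The same holds for $\rho$ itself, with all $c_j$ replaced by $1$. By (4.1), these points tend to $0$ along the ray $s=\sigma s_0$, $\sigma\to+\infty$.

### 4.5. End of the proof.

By 3.2.1, the wobbly locus of $(\mathcal E_x)$ is defined near $0$ by finitely many convergent power series. Let $F=\sum F_\alpha x^\alpha$ be one of them. Since $\rho\in\mathcal W$, for all large real $\sigma$ we have
$$\sum_{\kappa}\Big(\sum_{\alpha\cdot\nu=\kappa}F_\alpha\Big)e^{2\pi i\sigma s_0\kappa}=0.$$
By (4.1), only finitely many $\alpha\in\mathbb N^r$ have $\operatorname{Im}(s_0\,\alpha\cdot\nu)$ below any given bound.

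All the inner sums vanish. Otherwise, let $\beta$ be the least value of $\operatorname{Im}(s_0\kappa)$ for which one of them does not. Multiplying by $e^{2\pi\beta\sigma}$ and using absolute convergence, we would find a non-zero finite sum of exponentials, with distinct purely imaginary exponents, which tends to $0$ as $\sigma\to+\infty$. This is impossible.

By (4.2), $c^\alpha$ depends only on $\alpha\cdot\nu$. So $F$ also vanishes at the points (4.4), for $s=\sigma s_0$ with $\sigma$ large. Thus $E(\rho^u,\tau(s))$ is wobbly along a half-line.

By 3.2.1, it is wobbly for every $s$ in the upper half-plane, and in particular at $\tau$. As $\tau$ was arbitrary, $\rho^u\in\mathcal W$. ∎

# III. Very stability and its limits.

## 5. Zariski dense monodromy.

By 3.1 and 3.2, the first assertion of the theorem in 0.3 amounts to the following.

**5.0.1. Theorem.** *If $g\geq42r^6$, no element of $\mathcal W$ has Zariski dense image in $G$.*

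Suppose, on the contrary, that $\rho_0\in\mathcal W$ has Zariski dense image.

### 5.1. A maximal subvariety.

Among the irreducible Zariski closed subsets of $\mathcal R$ which contain $\rho_0$ and lie in $\mathcal W$, choose one of maximal dimension, say $Z$. Since $\mathcal W$ is classically closed, it contains the Zariski closure of each of its constructible subsets. By maximality, $Z$ is therefore invariant under conjugation.

Density in $G$ is an open condition. So we can fix a smooth point $\rho$ of $Z$ with Zariski dense image.

The tangent space $T_\rho\mathcal R$ consists of cocycles $\pi\to\mathfrak g$ which are coboundaries on each loop around a puncture. The classes of all cocycles with this property form the space
$$H^1_{\rm par}=\operatorname{Im}\big(H^1_c(\Sigma,\mathfrak g)\to H^1(\Sigma,\mathfrak g)\big).$$
By Poincaré duality, the cup product and the trace define a non-degenerate pairing on $H^1_{\rm par}$. Let $P\subset H^1_{\rm par}$ be the image of $T_\rho Z$. We shall prove that $P=H^1_{\rm par}$.

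### 5.2. Tangent vectors given by bending.

Let $\gamma$ be a non-separating simple loop such that $\rho(\gamma)$ has distinct eigenvalues. Let $\mathfrak t\subset\mathfrak g$ be the Cartan subalgebra centralizing $\rho(\gamma)$, and let $p_\gamma:\mathfrak g\to\mathfrak t$ be the orthogonal projection for the trace form.

For $X\in\mathfrak t$, let $b_{\gamma,X}$ be the cocycle tangent to the bending by $\exp(\epsilon X)$. Its class is Poincaré dual to $\gamma\otimes X$, so that (cf. [7])
$$\langle\eta,b_{\gamma,X}\rangle=\pm\operatorname{tr}\big(X\,\eta(\gamma)\big).\tag{5.1}$$

**5.2.1. Lemma.** *There is a subspace $\mathfrak a\subset\mathfrak t$ such that:*

1. *$b_{\gamma,X}\in T_\rho Z$ for every $X\in\mathfrak a$;*
2. *$p_\gamma(\xi(\gamma))\in\mathfrak a$ for every $\xi\in T_\rho Z$;*
3. *$\mathfrak a\neq0$ if $\rho(\gamma)$ has infinite order.*

*Proof.* Consider the open set of smooth points of $Z$ at which the value of $\gamma$ has distinct eigenvalues. Let $Z'$ be a component of the finite étale covering which orders these eigenvalues. They define a morphism $\varepsilon$ from $Z'$ to the diagonal torus of $G$. Let $A$ be the smallest closed subgroup containing its image. Choose a point of $Z'$ above $\rho$, and use it to identify $\operatorname{Lie}A$ with a subspace $\mathfrak a\subset\mathfrak t$.

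Assertion (3) is clear. Assertion (2) holds because $p_\gamma(\xi(\gamma))$ is the logarithmic derivative of $\varepsilon$ in the direction $\xi$.

A torus has countably many closed subgroups. By Baire's theorem, the points $z\in Z'$ for which $\varepsilon(z)$ generates a Zariski dense subgroup of $A$ are classically dense. Consider the bending morphism
$$Z'\times A^0\longrightarrow\mathcal R .$$
Over those points it takes its values in $\mathcal W$, by 4.1.1. By continuity it does so everywhere. The Zariski closure of its image is irreducible, contains $Z$, and lies in $\mathcal W$. So it is equal to $Z$, which proves (1). ∎

### 5.3. Proof of 5.0.1.

*The space $P$ is not zero.* The torsion elements of the finitely generated linear group $\rho(\pi)$ have bounded order, by Selberg's lemma. So theorem 2.1.1, with $m=0$, gives a loop $\gamma$ such that $\rho(\gamma)$ has infinite order and distinct eigenvalues, and such that $\pi_1(\Sigma\setminus\gamma)$ has Zariski dense image.

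Take $X\neq0$ in $\mathfrak a$. The cocycle $b_{\gamma,X}$ is non-zero and vanishes on $\pi_1(\Sigma\setminus\gamma)$. This subgroup fixes no non-zero vector of $\mathfrak g$, so $b_{\gamma,X}$ is not a coboundary. Its class lies in $P$.

*The space $P^\perp$ is zero.* Suppose that $\xi\in T_\rho Z$ and $\eta$ represent non-zero classes in $P$ and $P^\perp$ respectively. By 5.2.1 and (5.1),
$$\operatorname{tr}\big(p_\gamma(\xi(\gamma))\,\eta(\gamma)\big)=0\tag{5.2}$$
for every non-separating simple loop $\gamma$ whose value has distinct eigenvalues.

If the two classes are independent, the homomorphism $(\xi,\eta,\rho):\pi\to\mathfrak g^2\rtimes G$ has Zariski dense image, by 1.2.1. If they are proportional, we may take $\eta=\xi$, and $(\xi,\rho):\pi\to\mathfrak g\rtimes G$ has Zariski dense image.

In both cases, the left-hand side of (5.2) is the value of a regular function on the open subset of $\Gamma$ where the component in $G$ has distinct eigenvalues. This function is not zero, because the trace form is non-degenerate on a Cartan subalgebra. So (5.2) contradicts theorem 2.1.1.

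We conclude that $P=H^1_{\rm par}$. The space $T_\rho Z$ contains all coboundaries, hence $T_\rho Z=T_\rho\mathcal R$. Since $Z$ is smooth at $\rho$, it contains a neighbourhood of $\rho$ in $\mathcal R$. This contradicts 3.3.1. ∎

## 6. Symplectic monodromy.

### 6.1. An obstruction independent of the genus.

The Higgs fields used below are those attached to the real form $SL_m(\mathbb H)$, whose spectral curves are doubled (cf. [9]).

**6.1.1. Proposition.** *On a curve of genus $g\geq2$, every vector bundle of rank $2m\geq4$ with an $\mathcal O$-valued symplectic form is wobbly.*

*Proof.* The traceless endomorphisms which are self-adjoint for the form make up a bundle $\mathcal S$ of degree $0$ and rank $2m^2-m-1$. By Riemann–Roch,
$$h^0(\mathcal S\otimes K)\geq(2m^2-m-1)(g-1).$$
The characteristic polynomial of a section $\varphi$ of $\mathcal S\otimes K$ is the square of a Pfaffian $\lambda^m+p_2\lambda^{m-2}+\dots+p_m$. Here $p_k\in H^0(K^k)$ is a homogeneous polynomial function of $\varphi$. So nilpotence is expressed by
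$$\sum_{k=2}^m(2k-1)(g-1)=(m^2-1)(g-1)$$
homogeneous equations. For $m\geq2$ there are fewer equations than unknowns, so there is a non-zero solution. ∎

The fundamental group of the closed surface of genus $g$ maps onto a free group of rank two. The latter has a dense image in the compact symplectic group $Sp(m)\subset U(2m)$. This gives an irreducible unitary representation $\rho$ of $\pi$, with trivial local monodromies, all of whose bundles $E(\rho,\tau)$ are symplectic. The second assertion of the theorem in 0.3 follows.

**6.1.2. Remarks.** 1) In this example, $E(\rho,\tau)$ is stable for every $\tau$, by the Narasimhan–Seshadri theorem.

2) We have not classified the irreducible monodromy groups, other than those treated above, for which very stability fails. Nor do we expect the bound $42r^6$ to be sharp. It is needed only for theorem 2.1.1; the rest of the argument requires no more than $g>r^2$.
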